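\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vev}[1]{\left\langle #1\right\rangle}
\newcommand{\GEV}{\,{\rm GeV}}
\newcommand{\TEV}{\,{\rm TeV}}
\newcommand{\cW}{{\cal W}}

\begin{document}

\title{Top Quark Mass with or without Black Holes:\\
Exact Lepton Sum Rules above a Trigger Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Top quarks emitted by TeV-scale black holes were proposed as a way to measure
the top mass to $0.57\GEV$, with the error dominated by the calorimeter energy
scale. No such black holes have been found. Weight functions of the lepton
energy need neither jets nor a production model, but lepton cuts spoil them,
and simulating the lost events has been their largest error. In this paper we
construct weights which vanish identically below a lepton transverse momentum
threshold, and whose average is exactly zero at the true top mass. This holds
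for a narrow top quark, order by order in QCD, for every parity-symmetric
production mechanism. The weights may be multiplied by a harmonic function of
pseudorapidity and azimuth, which suppresses the loss along the beam as strongly
as desired. We prove that this loss cannot be made exactly zero and that the
parity condition cannot be dropped. A second family of weights cancels
$t\bar t$ spin correlations. In an idealized High-Luminosity LHC benchmark we
bound the statistical error by $0.14\GEV$ and the acceptance bias by $0.09\GEV$.
Detector effects, backgrounds and the top width are not included in these
numbers.
\end{abstract}

\section{Introduction}
\label{intro}

TeV-scale gravity would allow black holes to be produced at the LHC \cite{BH}.
Uehara \cite{Uehara} proposed to use their top quarks for precision
measurements. In such clean events a wide cone can collect the final state
radiation (FSR), and the estimate obtained for the mass was
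$\Delta m_t=0.28\GEV_{stat}\oplus0.5\GEV_{syst}$. The second term is the
calorimeter energy scale, which more events do not reduce.

The situation has changed since then. CMS excludes semiclassical black holes
below $8.4$--$11.4\TEV$ in the models it examined \cite{CMSBH}, so we cannot
count on the $5\TEV$ black holes of \cite{Uehara}. Ordinary top quarks have
given $m_t=172.52\pm0.33\GEV$ \cite{Comb}, and projections for the
High-Luminosity LHC (HL-LHC) are at the level of a few hundred MeV \cite{HL}.
But the largest systematic error in \cite{Comb} is still an energy scale, that
of $b$ jets, and the mass is calibrated with event generators. Leptonic moments
\cite{FM} avoid jets, but they need a calculation of the production process.

There are also methods which need no production model. Kawabata, Shimizu,
Sumino and Yokoya \cite{KSSY1,KSSY2} found weight functions of the lepton energy
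whose average vanishes at the true mass, for any velocity distribution of an
unpolarized parent. This is the closest earlier work, and the idea of locating
the mass at the zero of a weighted average is theirs. The energy peak of Agashe,
Franceschini and Kim \cite{AFK} rests on the same symmetry of the energy
spectrum.

These identities concern the energy and require the full solid angle, whereas a
hadron collider imposes cuts on transverse momentum and pseudorapidity. In
\cite{KSSY2} the missing leptons were supplied by simulation. This brought the
production model back: at leading order it cost about $1.5\GEV$ from the
factorization scale and $0.6\GEV$ from parton distributions, out of a total of
$1.7\GEV$. A later study, with an error of order $1\GEV$, also filled the
region below threshold with simulated events \cite{Later}.

In this paper we show that the leptons below threshold are not needed. The
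construction has three steps. We replace the energy by one transverse component
of the momentum, which has its own reflection symmetry. We invert the decay
spectrum from its upper endpoint, which preserves a threshold exactly. And we
show that a harmonic function of the lepton direction acts as a weight on the
velocity of the top quark, so that it can suppress the forward region without
breaking the sum rule. As far as we know, these sum rules are new.

The plan is the following. Section \ref{decay} describes the decay and the
conditions on the sample. Section \ref{mass} derives the sum rule. Section
\ref{hole} treats the leptons lost along the beam, and section \ref{pol} treats
polarization. Section \ref{error} gives an explicit weight and its expected
error, and section \ref{conclusion} concludes.

\section{Top Quark Production and Decay}
\label{decay}

Consider a top quark of mass $m$ and momentum $p=mu$ which decays to a massless
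charged lepton of momentum $\ell$ and anything else. We use the narrow width
approximation for the top quark, so that production and decay factorize. Write
\begin{equation}
\ell=xk,\qquad x=\frac{2p\cdot\ell}{m^2}\in(0,1],
\end{equation}
where $k=\frac m2(1,\vec n)$ in the top rest frame. For spin $1/2$ and
polarization $\vec P$, rotational invariance gives
\begin{equation}
\frac{d\Gamma}{\Gamma}=\left[f(x)+f_P(x)\,\vec P\cdot\vec n\right]
dx\,\frac{d\Omega}{4\pi}.
\label{rest}
\end{equation}
We sum over all hadronic final states. So the FSR in the decay is entirely
contained in $f$ and $f_P$, and no cone is needed. The one-loop corrections are
given in \cite{CJ}. At Born level with $m_b=0$,
\begin{equation}
f(x)=f_P(x)=\frac{x(1-x)}{Z}\int_0^xB(\rho)\,d\rho,\qquad
B(\rho)\propto\frac1{(\rho-r)^2+(m_W\Gamma_W/m^2)^2}.
\label{born}
\end{equation}
Here $r=m_W^2/m^2$, $\int_0^1B=1$, and $Z$ normalizes $f$.

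Let axis 3 be the beam and let axis 1 be a transverse direction, which may be
chosen event by event. We require two conditions of the sample.
\begin{itemize}
\item Apart from the lepton cuts treated below, the selection and the choice of
axis 1 do not use the decay products of this top quark. They may use anything
else in the event, however badly it is measured.
\item The selected sample is parity symmetric: the joint distribution of
$\vec p$, $\vec P$ and the unoriented axis 1 is invariant under
$\vec p\to-\vec p$. Alternatively, the top quarks are unpolarized.
\end{itemize}
Nothing else is assumed about production. The second condition allows large
polarizations in individual events. It holds in $pp$ collisions for QCD
production, and for any parity-conserving model of black holes, provided that
the selection respects it.

\section{Top Quark Mass}
\label{mass}

Let $M$ be a trial mass and $p_c<M/2$ the threshold on the lepton transverse
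momentum $\ell_T$. Define
\begin{equation}
z=\frac{2|\ell_1|}{M},\qquad z_c=\frac{2p_c}{M}<1 .
\end{equation}
A function of $z$ which vanishes for $z<z_c$ ignores every lepton with
$\ell_T<p_c$, because $|\ell_1|\le\ell_T$.

For a future-pointing vector $a$ with $\bar a^2\equiv a_0^2-a_2^2-a_3^2>0$,
define the complex rapidity
\begin{equation}
\zeta(a)=\frac12\ln\frac{a_0+a_3}{a_0-a_3}
+i\arcsin\frac{a_2}{\sqrt{a_0^2-a_3^2}} .
\end{equation}
For the lepton, $\zeta=\eta+i\phi$. Here $\eta$ is the pseudorapidity and
$\phi$ is the azimuth from axis 1, folded into $|\phi|<\pi/2$. For the top quark
we write $\zeta(p)=y_t+i\phi_t$, where $y_t$ is its rapidity. We look for
weights of the form
\begin{equation}
\cW(\ell)=\Phi(\zeta(\ell))\,w(z),
\label{weight}
\end{equation}
where $\Phi$ is a bounded harmonic function on the strip $|\phi|<\pi/2$, even in
$\eta$ and in $\phi$.

First consider an unpolarized top quark. Since $\zeta(\ell)=\zeta(k)$, the
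integral over $x$ replaces $w$ by
\begin{equation}
h(z)=(Tw)(z)\equiv\int_0^1f(x)\,w(xz)\,dx ,
\label{T}
\end{equation}
evaluated at $2|k_1|/M$. We set $G(z)=\int_0^zh$.

Next we integrate over the angles. We have
\begin{equation}
\tanh\frac{\zeta(a)}2=\frac{a_3+ia_2}{a_0+\bar a},
\label{disc}
\end{equation}
which is the Poincar\'e disc coordinate of the unit vector
$(a_0,a_2,a_3)/\bar a$. The Lorentz transformations which fix axis 1 act on this
disc by M\"obius maps. They therefore preserve harmonic functions, and they also
preserve $k_1$. We use one of them to set $p_2=p_3=0$, which moves $\zeta(p)$ to
the centre of the disc. Let $\theta$ be the rest-frame polar angle from axis 1.
Then
\begin{equation}
k_1=\frac m2(\sinh\xi+\cosh\xi\cos\theta),\qquad \sinh\xi\equiv\frac{p_1}m .
\label{k1}
\end{equation}
So $2k_1/m$ is uniformly distributed on $[-e^{-\xi},e^{\xi}]$. At fixed
$\theta$, the point (\ref{disc}) for $a=k$ is uniformly distributed on a circle
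about the centre. By the mean value theorem, $\Phi$ averages on each such circle
to $\Phi(\zeta(p))$. With $\lambda=m/M$ we obtain
\begin{equation}
\vev{\cW}_p=\Phi(\zeta(p))\,
\frac{G(\lambda e^{\xi})+G(\lambda e^{-\xi})}{2\lambda\cosh\xi}.
\label{master}
\end{equation}
For $\Phi\not\equiv0$, this vanishes at $M=m$ for every $p$ if and only if
\begin{equation}
G(1/z)=-G(z).
\label{odd}
\end{equation}

Now include the polarization. The weight (\ref{weight}) is even under
$\vec\ell\to-\vec\ell$. Reversing both $\vec p$ and $\vec n$ reverses
$\vec\ell$, so $\int d\Omega\,\vec n\,\cW$ is odd in $\vec p$. Hence the $f_P$
term of (\ref{rest}) cancels in a parity-symmetric sample.

It remains to respect the threshold. Choose any $G$ which satisfies (\ref{odd}),
vanishes outside $[z_c,1/z_c]$, and is $C^2$ with a bounded, piecewise
continuous third derivative. We must solve $Tw=G'$ with $w=0$ below $z_c$.

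Start with the Born spectrum, keeping the $W$ width. Put
$q(x)=(1-x)\int_0^xB$, so that $q(1)=0$ and $q'(1)=-1$. Equation (\ref{T})
becomes
\begin{equation}
Zz^3G'(z)=\int_{z_c}^z l\,w(l)\,z\,q(l/z)\,dl .
\label{first}
\end{equation}
With $x=l/z$ we have $\partial_z[zq]=q-xq'$ and $\partial_z^2[zq]=x^2q''/z$.
Differentiating (\ref{first}) twice and using $(z^3G')''=z(z^2G)'''$ gives
\begin{eqnarray}
w(z)&=&Z\,(z^2G)'''+\int_0^1\kappa(x)\,w(xz)\,dx, \label{volterra}\\
\kappa(x)&=&x^3\left[2B(x)-(1-x)B'(x)\right].\nonumber
\end{eqnarray}
Conversely, (\ref{volterra}) implies (\ref{first}), since both sides of
(\ref{first}) and their first derivatives vanish at $z_c$.

Equation (\ref{volterra}) is a Volterra equation of the second kind, with a
bounded kernel on $z\ge z_c$. Its iteration converges on every finite interval
to a unique solution. Each iterate vanishes below $z_c$, because $x\le1$. So the
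solution has the required threshold.

For the physical masses the solution is also bounded at large $z$. The function
$B$ rises below $r$ and falls above it. Integrating by parts on each side,
\begin{equation}
\int_0^1|\kappa|\le2r^3(1-r)B(r)+\int_0^r(6x^3-3x^2)B+\int_r^1(3x^2-2x^3)B .
\end{equation}
Take $M=172.5\GEV$, $m_W=80.4\GEV$ and $\Gamma_W=2.09\GEV$, so that $r=0.2172$
and $B(r)=57.0$. The first term is $0.914$, the second is negative and the third
is $0.07$. The iteration is thus a contraction in the supremum norm, and $\cW$
has finite variance for every production mechanism.

Higher orders need no new inversion. Take $G$ smooth, and expand
$f=\sum_j\alpha_s^jf^{(j)}$ with coefficients integrable on $(0,1]$. Let $T_j$
be (\ref{T}) with $f^{(j)}$. Each $T_j$ maps smooth functions vanishing below
$z_c$ to functions of the same kind. So does $T_0^{-1}$, since the integral
operator in (\ref{volterra}) commutes with $z\,d/dz$. Therefore
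\begin{equation}
w^{(0)}=T_0^{-1}G',\qquad
w^{(n)}=-T_0^{-1}\sum_{j=1}^nT_j\,w^{(n-j)}
\label{orders}
\end{equation}
solves $Tw=G'$ to every order, with the same threshold. The $b$ mass can be
included as a perturbation in the same way.

We have reached our main result. \emph{Let $G$ and $\Phi$ be as above, and
compute $w$ from (\ref{volterra}) and (\ref{orders}) at the trial mass $M$. Then
$\cW$ vanishes for $\ell_T<p_c$, and for every sample which satisfies the
conditions of section \ref{decay},}
\begin{equation}
\vev{\Phi(\eta+i\phi)\;w\!\left(\frac{2|\ell_1|}{M}\right)}=0
\qquad\mbox{at }M=m .
\label{sumrule}
\end{equation}
The mass is that of the scheme in which $f$ is calculated. If we take $\Phi=1$
and average over the direction of axis 1, we obtain a sum rule for the $\ell_T$
spectrum alone.

The mass is estimated by the zero in $M$ of the sample average. Let
$S=\partial\vev{\cW}/\partial\ln m$ at $m=M$. By (\ref{sumrule}) this equals
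$-\partial\vev{\cW}/\partial\ln M$, so it can be read from the data. If
$S\neq0$ the zero is isolated, and for a large number $N$ of leptonic decays
\begin{equation}
\Delta m_{stat}=\frac{m}{|S|}\sqrt{\frac{\vev{\cW^2}}N}.
\label{stat}
\end{equation}
The production mechanism affects this error, but it does not move the zero.

It is useful to make $p_1$ small by taking axis 1 perpendicular to the system
recoiling against the top quark. Such projections are known from endpoint
methods \cite{perp}. Here an error in the recoil direction only changes the
distribution of $p_1$, on which (\ref{sumrule}) does not depend.

\section{Beam Hole}
\label{hole}

A detector sees only $|\eta|<\eta_c$. The freedom in $\Phi$ lets us control this
loss. Take
\begin{equation}
\Phi={\rm Re}\,e^{-\zeta^2/2\sigma^2}
=e^{-(\eta^2-\phi^2)/2\sigma^2}\cos\frac{\eta\phi}{\sigma^2}.
\label{window}
\end{equation}
Let $\epsilon$ be the fraction of leptons with $z>z_c$ and $|\eta|>\eta_c$. The
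average over all leptons is zero, so the visible part obeys
\begin{equation}
\left|\vev{\cW\,\theta(\eta_c-|\eta|)}\right|\le
\epsilon\,\sup|w|\;\exp\left[-\frac{\eta_c^2-\pi^2/4}{2\sigma^2}\right].
\label{leak}
\end{equation}
To first order, the relative mass shift is the left side divided by $|S|$. For
any $\eta_c>\pi/2$ the bound falls faster than every power of $\sigma$ as
$\sigma\to0$. For comparison, the average of $\Phi(\zeta(p))$ over a Gaussian
rapidity distribution, which enters $S$, falls only linearly in $\sigma$. The
price of a narrow window is a larger statistical error.

One may ask whether another weight removes the loss completely. For the Born
spectrum we now show that none does. The argument is of the kind used for
support theorems in integral geometry \cite{Helgason}.

Let $\cW(\ell)$ be any continuous function which vanishes for $\ell_T<p_c$ and
for $|\eta|>\eta_c$. Suppose that its average is zero for an unpolarized top
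quark of every momentum. The function
\begin{equation}
F(k)=\int_0^1f(x)\,\cW(xk)\,dx
\label{F}
\end{equation}
vanishes in the same regions. Use the variables $k^+=k_0+k_3$ and
$\vec s=\vec k_T/k^+$. On the support of $F$ we have
$k^+\ge a\equiv p_ce^{-\eta_c}$ and $|\vec s\,|\le e^{\eta_c}$.

In an isotropic decay, $k^+$ is uniform on $[0,p^+]$. At fixed $k^+$, $\vec s$
is uniform on a circle with centre $\vec p_T/p^+$ and radius
\begin{equation}
R=\frac m{p^+}\sqrt{\frac{p^+-k^+}{k^+}} .
\end{equation}
A Fourier transform in the centre of the circle gives
\begin{equation}
\int_a^{p^+}dk^+\,J_0(|\vec b\,|R)\,\hat F(k^+,\vec b\,)=0
\qquad\mbox{for all }p^+,\ \vec b .
\end{equation}
The Bessel function is an entire function of $R^2$ and equals 1 at $k^+=p^+$.
One derivative in $p^+$ gives a homogeneous Volterra equation of the second
kind, so $F=0$. Uniqueness for (\ref{volterra}), applied along each lepton
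direction, then gives $\cW=0$.

So with a threshold and a beam hole together, no nonzero weight of the lepton
momentum is exact for all top momenta. The loss can be suppressed, as in
(\ref{leak}), but it cannot be eliminated.

\section{Top Polarization}
\label{pol}

We first show that the parity condition cannot simply be dropped. In this
section $M=m$, and $k$ is measured in units of $m/2$. For a future timelike
vector $v$ define
\begin{equation}
{\cal N}(v)=\int\frac{d^3k}{k_0}\,F(k)\,\theta(1-v\cdot k).
\end{equation}
Since $k^2=0$, it satisfies the wave equation $\Box_v{\cal N}=0$. At a point $u$
of the hyperboloid $v^2=1$, its gradient in the rest frame of $u$ is
\begin{equation}
\frac{\partial{\cal N}}{\partial v_\mu}=-\int d\Omega\,(1,\vec n)^\mu\,F .
\label{grad}
\end{equation}

Suppose that a smooth bounded weight vanishes for $\ell_T<p_c$, and that at Born
level its average is zero for every $p$ and every $\vec P$. Let $F$ be given by
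(\ref{F}). Since $f_P=f$, all four components of (\ref{grad}) vanish. The
hyperboloid is a Cauchy surface for the interior of the forward cone, so
${\cal N}$ is constant in that interior. Hence
$\int(d^3k/k_0)\,F\,\delta(t-v\cdot k)=0$ for all $v$ and all $t>0$.

Integrating with $e^{-t}$ gives $\int(d^3k/k_0)\,F\,e^{-v\cdot k}=0$. We set
$v_0=1$ and continue to imaginary $\vec v$. The Fourier transform of
$Fe^{-k_0}/k_0$ then vanishes. Thus $F=0$, and $\cW=0$ as before.

The effect of parity violation is, however, small when $p_1$ is small. Take
$\Phi=1$, the Born spectrum with a narrow $W$, and $z_c>r$. From (\ref{k1}), the
polarization term to first order in $\xi$ is
$P_1\xi\int_0^1c\,h'(c)\,dc=P_1\xi\,G'(1)$. The unpolarized term (\ref{master})
is $G'(1)\ln\lambda$ to leading order. So the zero moves by
\begin{equation}
M-m\simeq\vev{P_1\,p_1}.
\label{polshift}
\end{equation}

Next consider $t\bar t$ events with two leptons. Because of spin correlations,
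a cut on the second lepton polarizes the first top quark. We can avoid this by
giving the second lepton a weight which has a threshold but no analyzing power.

Take $F=\Phi(\zeta(k))\,H''(|k_1|)$, with $H$ smooth and zero below $z_c$.
Integrating (\ref{master}) with $G=H'$ over the rest-frame energy gives
\begin{equation}
{\cal N}(u)=4\pi\int_0^1\lambda\,d\lambda\;\Phi(\zeta(u))
\frac{H'(\lambda e^\xi)+H'(\lambda e^{-\xi})}{2\lambda\cosh\xi}
=2\pi\Phi(\zeta(u))\frac{e^{-\xi}H(e^\xi)+e^{\xi}H(e^{-\xi})}{\cosh\xi}.
\end{equation}
Choose $H(z)=z\,\chi(\ln z)$ with $\chi$ odd. Then ${\cal N}$ vanishes on the
whole hyperboloid, and so do its tangential derivatives. By (\ref{grad}),
$\int d\Omega\,\vec n\,F=0$ for every top momentum. The unpolarized average of
$F$ is $\Phi(\zeta(u))\chi'(\xi)/\cosh\xi$, which is not identically zero.

We solve $\int_0^1f_P(x)\,\tilde w(xz)\,dx=H''(z)$ by the method of section
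\ref{mass}, and set $\widetilde\cW=\Phi\,\tilde w$. Then, for a fixed axis 1,
\begin{equation}
\vev{\cW(\ell^+)\,\widetilde\cW(\ell^-)}=0\qquad\mbox{at }M=m
\label{dilepton}
\end{equation}
for any parity-symmetric production, with arbitrary momentum and spin
correlations. To see this, note that the joint distribution has four terms. The
two which contain the spin of $\bar t$ vanish by the construction of
$\widetilde\cW$. The unpolarized term vanishes by (\ref{odd}). The term with the
spin of $t$ alone is odd under parity. Both leptons in (\ref{dilepton}) are
above threshold, and no jet is used.

\section{Expected Error}
\label{error}

We now check that the sum rule has useful statistical power. We use one simple
weight, which is not optimized, and an idealized benchmark:
\begin{itemize}
\item The decay is at Born level with a narrow $W$. Thus
$f=x(1-x)\theta(x-r)/Z$, with $Z=(1-r)^2(1+2r)/6=0.1465$.
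\item The component $p_1$ is uniform on $|p_1|\le7m/24\simeq50\GEV$. This means
$|\xi|\le\xi_0=\ln(4/3)$.
\item The rapidity $y_t$ is Gaussian with mean zero and width $1.2$, and is
independent of $p_1$ and $p_2$.
\item The cuts are $z_c=0.3$, that is $p_c\simeq26\GEV$, and $\eta_c=4$. We use
(\ref{window}) with $\sigma=1.2$.
\end{itemize}
The two distributions are assumptions, made only to evaluate the errors. Tails
in $p_1$, for example, would increase the statistical error but would not
violate (\ref{sumrule}).

Put $U=z^2G$, and for $z\le1$ choose
\begin{equation}
6U=-50(z-0.3)_+^3+139(z-0.5)_+^3-225(z-0.9)_+^3 .
\end{equation}
For $z>1$, (\ref{odd}) requires $U(z)=-z^4U(1/z)$. This continuation is $C^2$ if
$U(1)=0$ and $U''(1)=3U'(1)$. Both hold, with $U'(1)=4$ and $U''(1)=12$.

In the benchmark $z\le4/3<z_c/r$, so the lower edge of $f$ never contributes.
Since $\int_0^1x(1-x)U'''(xz)\,dx=G'(z)$, we may take $w=U'''$, with $Tw=G'/Z$.
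Explicitly,
\begin{equation}
w(z)=\left\{\begin{array}{ll}
0 & z<0.3,\\
-50 & 0.3<z<0.5,\\
89 & 0.5<z<0.9,\\
-136 & 0.9<z<1,\\
456-592z & 1<z<10/9,\\
64.1z-90.75\quad & 10/9<z<z_c/r .
\end{array}\right.
\end{equation}

First set $\Phi=1$, and write $g(\xi)=G(e^\xi)$. By (\ref{master}), a top quark
contributes $g'(\xi)/(Z\cosh\xi)$ to the slope. The density of $\xi$ is
$\cosh\xi/(2\sinh\xi_0)$, so
\begin{equation}
S_0=\frac{g(\xi_0)}{Z\sinh\xi_0}=\frac{109}{45Z}>16.5 .
\end{equation}
Each contribution is positive. Indeed $g'$ is even, and $D\equiv z^3G'=zU'-2U$
satisfies $D''=zw$. At $z=3/4$ both $D$ and $D'$ are positive. The function $D$
is convex up to $0.9$ and concave from there to $D(1)=4$, so it stays positive.

For given $\xi$, the density of $z$ above threshold is
$\sum_\pm(1-ze^{\pm\xi})_+^2/(4Z\cosh\xi)$. Define
$I_n(b)=\int_0^b|w|^n(1-z/b)^2dz$, which increases with $b$. Then
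\begin{equation}
\vev{|w|^n}=\frac1{4Z\sinh\xi_0}\int_{-\xi_0}^{\xi_0}I_n(e^\xi)\,d\xi
\le\frac{I_n(1)+I_n(4/3)}{4Z}.
\end{equation}
The polynomial integrals are $I_1(1)=7.36$, $I_1(4/3)=15.19$, $I_2(1)=515$ and
$I_2(4/3)=1273$. So
\begin{equation}
\vev{|w|}\le38.5,\qquad\vev{w^2}\le3060 .
\end{equation}

Now include the window. The variables $\Delta=\eta-y_t$, $\phi$ and $z$ are
independent of $y_t$. For complex $c$, the averages over $y_t$ are
\begin{equation}
\overline{e^{-(y_t+c)^2/2\sigma^2}}=\frac{e^{-c^2/4\sigma^2}}{\sqrt2},\qquad
\overline{e^{-(y_t+c)^2/\sigma^2}}=\frac{e^{-c^2/3\sigma^2}}{\sqrt3}.
\end{equation}
The first, with $c=i\phi_t$ and the positivity just shown, gives
$S\ge S_0/\sqrt2$. The second, with
$({\rm Re}\,X)^2=(|X|^2+{\rm Re}\,X^2)/2$ and $|\phi|<\pi/2$, gives
\begin{equation}
\overline{\Phi^2}\le
\frac{e^{\pi^2/4\sigma^2}+e^{\pi^2/12\sigma^2}}{2\sqrt3}<2.12 .
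\end{equation}
So (\ref{stat}) becomes
\begin{equation}
\Delta m_{stat}\le\frac{\sqrt{2\times2.12\times3060}}{16.5}\,\frac m{\sqrt N}
<\frac{1.2\TEV}{\sqrt N}.
\label{statnum}
\end{equation}

Next consider the beam hole. In the frame with $p_3=0$ we have
$|\ell_3|\le m/2$. Above threshold this gives $|\sinh\Delta|\le1/z_c$, or
$|\Delta|<1.92$. Let $Q$ be the upper tail of the unit Gaussian. The region
$\eta>\eta_c$ contributes
\begin{equation}
\overline{|\Phi|\,\theta(\eta-\eta_c)}\le
\frac{e^{\pi^2/8\sigma^2}}{\sqrt2}\,e^{-\Delta^2/4\sigma^2}\,
Q\!\left(\frac{\eta_c-\Delta/2}{\sigma/\sqrt2}\right).
\end{equation}
The right side is an integral of $e^{-\eta^2/2\sigma^2}$ over $\eta>\eta_c$
against a Gaussian centred at $\Delta$, so it increases with $\Delta$ in our
range. The two beam directions together are therefore bounded by the sum of its
values at $\Delta=1.92$ and $\Delta=0$. This sum is less than
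$2.2\times10^{-4}/\sqrt2$. To first order in the loss, and with no correction
applied,
\begin{equation}
|\Delta m_{acc}|\le2.2\times10^{-4}\times\frac{38.5}{16.5}\,m<0.09\GEV .
\end{equation}

Finally we need $N$. Take $\sigma(t\bar t)=829$ pb, as measured at $13\TEV$
\cite{ATLASxs}, and $3000\ {\rm fb}^{-1}$. We use lepton+jets events, in which
the hadronic top quark supplies the tag and the axis. We assume that a tag which
meets the conditions of section \ref{decay} has an efficiency of $10\%$. Then
\begin{equation}
N=2.49\times10^9\times2\times\frac29\times\frac69\times0.1=7.4\times10^7 ,
\end{equation}
and the result for the benchmark is
\begin{equation}
\Delta m_{stat}\le0.14\GEV,\qquad|\Delta m_{acc}|\le0.09\GEV .
\end{equation}
Table \ref{tab} compares it with earlier results.

\begin{table}[htbp]
\begin{center}
\small
\begin{tabular}{|l|c|c|c|c|}
\hline
 & stat. & jet energy & lost leptons & total\\
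\hline
black holes, estimate \cite{Uehara} & 0.28 & 0.5 & -- & 0.57\\
ATLAS+CMS, measured \cite{Comb} & 0.14 & 0.18 ($b$ jets) & -- & 0.33\\
energy weights, $100\ {\rm fb}^{-1}$ \cite{KSSY2} & 0.4 & 0.2 &
$1.5\oplus0.6$ & 1.7\\
this benchmark, $3000\ {\rm fb}^{-1}$ & $\le0.14$ & absent & $\le0.09$ &
not evaluated\\
\hline
\end{tabular}
\caption{Errors of the top quark mass in GeV. The rows rest on different
assumptions. In particular, \cite{KSSY2} is a detector simulation with
$|\eta|<2.4$, while the last row is an analytic bound with $|\eta|<4$.}
\label{tab}
\end{center}
\end{table}

The last row is not a complete error budget. It omits the top width,
nonperturbative and QED corrections, the truncation of (\ref{orders}),
backgrounds, and the lepton momentum scale, efficiency and isolation. A real
hadronic tag can also pick up jets from the wrong top quark, and it can induce a
shift like (\ref{polshift}) through spin correlations. These effects need a
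detector study, and they may exceed the two errors we have bounded. For
$\eta_c=2.5$ the inequality (\ref{leak}) still holds, but our worst-case
estimates are too weak to give a useful number.

\section{Conclusion}
\label{conclusion}

We have derived sum rules which determine the top quark mass from leptons above
a transverse momentum threshold, for any parity-symmetric source of top quarks.
The FSR, which motivated the use of black holes in \cite{Uehara}, enters only
through the calculable inclusive lepton spectrum. The calorimeter energy scale,
which limited that proposal to $0.5\GEV$, does not enter. The simulated events
below threshold, which the weight function method \cite{KSSY2} required, are no
longer needed.

Harmonic windows suppress the loss along the beam, and the weights in
(\ref{dilepton}) cancel spin correlations exactly. We also showed at Born level
that no weight of a single lepton momentum with a threshold can be exact for all
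top momenta once a beam hole, or arbitrary polarization, is allowed.

What we have improved is the method. We have not made a measurement, and we have
not shown that the total error can fall below the present $0.33\GEV$. We have
not improved the estimates of \cite{Uehara} for the Yukawa coupling or for
$|V_{ts}|$. By (\ref{statnum}) the method needs many more events than the few
thousand considered there. But it does not depend on where the top quarks come
from, and ordinary $t\bar t$ production at the HL-LHC will supply enough of
them.

\end{document}
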